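\documentclass[letterpaper,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mc}{\mathcal}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Attack Detection and Identification in Nonlinear Cyber-Physical
Networks: The Exact Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power grids and water networks are nonlinear, and an attacker need not
keep them near an operating point. This paper determines how many
attackers can be detected and identified in such networks. The initial
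state is unknown. The adversary is omniscient, applies arbitrary
measurable signals to $k$ states and sensors at a time, and may change
its targets at any moment. Let $\kappa_i$ be the number of disjoint
paths from node $i$ to the sensors, and let $\kappa=\min_i\kappa_i$.
First, we show that no monitor can always detect $\kappa$ attackers or
identify $\lceil\kappa/2\rceil$. Second, we prove that this is the only
obstruction, globally in the state space, for a large class of diffusive
networks that includes the swing equations and Hazen--Williams networks
with storage. It suffices that the edge weights satisfy an explicit
determinant condition and that the monitor inject an arbitrarily small
multisine, which the attackers may know. Then detection is possible if
and only if $\kappa>k$, identification if and only if $\kappa>2k$, and
recovery of node $i$ if and only if $\kappa_i>2k$. Third, we obtain the
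same guarantees without probing for descriptor networks with generic
local nonlinearities. Finally, we exhibit a power network in which an
active monitor detects an attack that is invisible to every passive one.
This cannot happen in linear systems.
\end{abstract}

\section{Introduction}

Infrastructure networks are supervised through a limited number of
sensors, and an adversary may reach both their sensors and their
actuators. Two numbers summarize their security: how many compromised
components can always be noticed, and how many can always be located.
For linear descriptor systems, Pasqualetti, D\"orfler, and Bullo
\cite{PDB1} expressed both through invariant zeros, and related them to
disjoint paths in the interconnection graph. They also proved that
additive test signals do not enlarge the class of attacks that a monitor
can expose.

The systems that motivate this theory are nonlinear. A linearization
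describes small deviations, whereas an attacker can create large ones,
exploit multiple equilibria, or hold the network at a state where a link
carries no information. Two tools of the linear theory are then lost.
Without superposition, the comparison of two trajectories is no longer a
question about zero dynamics. Moreover, a rank condition that holds along
almost every trajectory gives no protection, because the opponent selects
the trajectory. As Section~\ref{sec:ring} shows, the small-signal verdict
can be wrong.

\noindent\textbf{Related work.}
The linear theory is well developed. The connectivity threshold $2k+1$,
familiar from Byzantine agreement \cite{Dolev}, was obtained for linear
iterations in \cite{SH,PBB}. Monitors are designed in \cite{PDB2}, sparse
sensor and actuator attacks are treated in \cite{FTD,SSDT}, graph
conditions are refined in \cite{WLSS}, and computational complexity is
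studied in \cite{MMST}; see \cite{survey} for a recent survey. Active
defenses such as watermarking and moving targets \cite{MS,SK,WS} rely on
a secret that is kept from the attacker.

For nonlinear systems, the estimators in \cite{flat,KLSES} address sensor
attacks, and they take a form of redundant observability as a hypothesis.
Stealthy attacks are constructed in \cite{ZKPP,ATB}, and rank tests for
observability with given unknown input channels are discussed in
\cite{Martinelli}. Two lines of work are closest to ours. Kahl et al.\
\cite{Kahl1,Kahl2} localize sparse unknown inputs by means of linkings,
also in nonlinear models. Their approach rests on structural
invertibility, a generic rank property, and it does not compare distant
trajectories chosen by an adversary. Joly \cite{Joly} proves global
observability for generic vector fields on a graph, in the absence of
attacks. We are not aware of a global, necessary and sufficient graph
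condition for nonlinear networks under state and output attacks.

Our proofs borrow three ideas. Counting equations against unknowns in
high-order derivatives goes back to the generic observability theorems of
\cite{Takens,Aeyels,GK,Sontag}. The use of one generic input to separate
all trajectories goes back to \cite{Sussmann}. The use of transcendence
degrees in observability comes from \cite{DF}.

\noindent\textbf{Contributions.}
Our results rest on one inequality. If two trajectories produce the same
measurements, and $S$ is the set of nodes at which they differ, then
\begin{equation*}
 \text{size of the boundary of }S\ \le\
 \text{total number of attackers}.
\end{equation*}
We call this the \emph{cut property}. First, we show that it cannot be
improved, and that it yields the exact thresholds for detection,
identification, and recovery of individual nodes. The thresholds are
computed by $n$ maximum flows, and recovery is robust to small noise.
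Second, and this is our main result, we prove the cut property for fixed
physical models under a small public probing signal
(Theorem~\ref{thm:active}). The result holds for all inertias and
positive dampings, on arbitrarily short time windows, and for attacks of
any amplitude, regularity, and time-varying support. Third, we prove the
cut property without probing for descriptor networks whose weights and
local nonlinearities are generic (Theorem~\ref{thm:passive}). Fourth, we
show that the equivalence of active and passive monitors in \cite{PDB1}
does not extend to nonlinear networks.

\noindent\textbf{Paper organization.}
Section~\ref{sec:examples} recalls two physical models, and
Section~\ref{sec:model} sets up the problem. Section~\ref{sec:limits}
derives the limitations common to all monitors and the consequences of
the cut property. Section~\ref{sec:graph} proves the cut property.
Sections~\ref{sec:illustrations} and~\ref{sec:conclusion} give examples
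and open questions.

\section{Examples of nonlinear cyber-physical networks}
\label{sec:examples}

\subsection{Power networks}
In the structure-preserving model of \cite{BH}, the phase angles
$x_i\in\T=\R/2\pi\mathbb Z$ obey
\begin{equation}\label{eq:power}
 m_i\ddot x_i+d_i\dot x_i=\sum\nolimits_j a_{ij}\sin(x_j-x_i)+p_i(t).
\end{equation}
Here $a_{ij}=a_{ji}>0$ on each line, $p_i$ is the known power injection,
and $d_i>0$. Generators have $m_i>0$, and frequency-dependent loads have
$m_i=0$. Kuramoto oscillators are the case in which all $m_i$ vanish.

\subsection{Mass transport networks}
The pressure heads $x_i\in\R$ of a pipe network obey
\begin{equation}\label{eq:water}
 d_i\dot x_i=g_i(x_i)+\sum\nolimits_j a_{ij}\varphi(x_j-x_i)+p_i(t),
\end{equation}
with $\varphi(s)=\sgn(s)|s|^\alpha$. The Hazen--Williams law has
$\alpha=1/1.85$, and the Darcy--Weisbach law has $\alpha=1/2$. The term
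$g_i$ describes pressure-dependent demand and leakage. A node with
storage has $d_i>0$, and an ideal junction has $d_i=0$.

\section{Mathematical modeling of networks, monitors, and attacks}
\label{sec:model}

\noindent\textbf{Model of networks under attack.}
Let $\X$ be $\R$ or $\T$. Let $\mc X=\{1,\dots,n\}$ index the nodes, and
let a disjoint set $\mc Y$ index the sensors. Sensor $l$ measures node
$\sigma(l)$, and a node may carry several sensors. We consider
\begin{equation}\label{eq:model}
\begin{aligned}
 m_i\ddot x_i+d_i\dot x_i&=f_i(x)+p_i(t)+u_i(t), && i\in\mc X,\\
 y_l&=x_{\sigma(l)}+u_l(t), && l\in\mc Y,
\end{aligned}
\end{equation}
where $x\in\X^n$, $m_i,d_i\ge0$, $p$ is a known input, and $u$ is the
attack. Node $i$ is \emph{algebraic} if $m_i=d_i=0$.

The network digraph has vertex set $\mc X\cup\mc Y$. It has the edges
$\sigma(l)\to l$, and edges between nodes such that $f_i$ depends only on
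$x_i$ and on the $x_j$ with $j\to i$. We assume that
\begin{enumerate}
\item[(A1)] $f$ is continuous and semialgebraic;
\item[(A2)] $p$ is smooth; and
\item[(A3)] every node has a path to a sensor.
\end{enumerate}
A function is semialgebraic if its graph is described by finitely many
polynomial equations and inequalities. A point of $\T$ is represented by
its cosine and sine. Thus (A1) covers \eqref{eq:power}, and it covers
\eqref{eq:water} for rational $\alpha$ and, say, piecewise polynomial
$g_i$. We use the standard properties of semialgebraic sets in
\cite{BCR}.

For $S\subseteq\mc X$, the \emph{boundary} $\partial S$ is the set of
vertices outside $S$, sensors included, that receive an edge from $S$.
Define
\begin{equation*}
 \kappa_i=\min\{|\partial S| : i\in S\subseteq\mc X\},\qquad
 \kappa=\min\nolimits_i\kappa_i\ge1 .
\end{equation*}
By Menger's theorem, $\kappa_i$ is the largest number of paths from $i$
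to $\mc Y$ that share only the vertex $i$.

\smallskip
\noindent\textbf{Model of attacks.}
A \emph{trajectory} is a pair $(x,u)$ of measurable functions on a time
interval that satisfies \eqref{eq:model} almost everywhere (a.e.). We
require $x_i$ to be locally absolutely continuous if $i$ is not
algebraic, and $\dot x_i$ to be so if $m_i>0$. The attack has \emph{size
at most $k$} if $u(t)$ has at most $k$ nonzero entries for a.e.\ $t$.
Nothing else is assumed. In particular, the attackers may know the model,
the state, and the whole signal $p$, and the support of $u(t)$ may vary
with $t$.

\smallskip
\noindent\textbf{Model of monitors.}
A monitor knows the model, $p$, and $y$, but not the initial state. It is
\emph{passive} if it leaves $p$ at a constant nominal value, and
\emph{active} if it adds a probing signal to $p$. Two trajectories
$(x,u)$ and $(\tilde x,\tilde u)$ are \emph{indistinguishable} if they
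have the same $p$ and a.e.\ the same $y$. As in \cite{PDB1}, the limits
of monitoring are defined through this relation.

\begin{definition}[Detection, identification, and recovery]
Attacks of size $k$ are \emph{detectable} if every trajectory with an
attack of size at most $k$ that is indistinguishable from an attack-free
one has $u=0$ a.e. They are \emph{identifiable} if any two
indistinguishable trajectories with attacks of size at most $k$ coincide
a.e. Node $i$ is \emph{recoverable} under attacks of size $k$ if any two
such trajectories satisfy $x_i=\tilde x_i$ a.e. Each property is required
on every time interval.
\end{definition}

For two indistinguishable trajectories we write
\begin{gather*}
 S(t)=\{i\in\mc X : x_i(t)\ne\tilde x_i(t)\},\\
 K(t)=\operatorname{supp}u(t),\qquad R(t)=\operatorname{supp}\tilde u(t).
\end{gather*}

\section{Limitations of monitors for detection and identification}
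\label{sec:limits}

\subsection{Fundamental limitations of all monitors}
Attackers who occupy the boundary of a region can hide what happens
inside it. The argument is the usual one for Byzantine networks
\cite{Dolev,SH,PBB}, and it does not need linearity.

\begin{theorem}[Attacks across a cut]\label{thm:cut}
Suppose that no node is algebraic. Let $S\subseteq\mc X$, and partition
$\partial S$ into sets $K$ and $R$. For every $p$ and any two initial
conditions that agree outside $S$, there are indistinguishable
trajectories starting from them, with $u$ supported in $K$ and $\tilde u$
supported in $R$. If $f$ grows at most linearly, they exist for all
future times.
\end{theorem}

\begin{proof}
Set $\tilde x_j=x_j$ for $j\notin S$, and consider the following ordinary
differential equation for $x$ and $(\tilde x_j)_{j\in S}$. The variables
$\tilde x_j$ with $j\in S$, and $x_j$ with $j\in K\cap\mc X$, have
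right-hand side $f_j(\tilde x)+p_j$. All other $x_j$ have right-hand side
$f_j(x)+p_j$. A solution exists by Peano's theorem, and it extends to all
future times under linear growth.

Put $u_j=f_j(\tilde x)-f_j(x)$ for $j\in K\cap\mc X$, and
$\tilde u_j=f_j(x)-f_j(\tilde x)$ for $j\in R\cap\mc X$. Put
$u_l=\tilde x_{\sigma(l)}-x_{\sigma(l)}$ for $l\in K\cap\mc Y$, and
$\tilde u_l=x_{\sigma(l)}-\tilde x_{\sigma(l)}$ for $l\in R\cap\mc Y$.
Let all other entries vanish. Since $f_j(x)=f_j(\tilde x)$ for
$j\notin S\cup\partial S$, both pairs satisfy \eqref{eq:model}, and their
outputs agree.
\end{proof}

The best one can hope for is that no smaller group of attackers can hide
a discrepancy on $S$.

\begin{definition}[Cut property]
The network \eqref{eq:model}, with known input $p$, has the \emph{cut
property} if all pairs of indistinguishable trajectories satisfy
\begin{equation}\label{eq:cut}
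 |\partial S(t)|\le|K(t)|+|R(t)|\quad\text{for a.e. }t .
\end{equation}
\end{definition}

\begin{theorem}[Exact thresholds]\label{thm:thresholds}
Suppose that the network has the cut property and no algebraic nodes.
Then
\begin{enumerate}
\item attacks of size $k$ are detectable if and only if $\kappa>k$;
\item attacks of size $k$ are identifiable if and only if $\kappa>2k$;
\item node $i$ is recoverable under attacks of size $k$ if and only if
  $\kappa_i>2k$.
\end{enumerate}
The three conditions remain sufficient when algebraic nodes are present.
\end{theorem}

\begin{proof}
\emph{(If)} When $i\in S(t)$ we have $|\partial S(t)|\ge\kappa_i$. Hence
\eqref{eq:cut} gives $x_i=\tilde x_i$ a.e.\ whenever
$|K(t)|+|R(t)|<\kappa_i$ a.e. This proves (iii). If it applies to all
nodes, then $x=\tilde x$ a.e., and \eqref{eq:model} gives $u=\tilde u$
a.e. This proves (ii), and also (i) by taking $\tilde u=0$.

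\emph{(Only if)} Choose $S$ attaining $\kappa$, or $\kappa_i$ for (iii).
Apply Theorem~\ref{thm:cut} with initial states that differ at every node
of $S$, so that $S(t)=S$ on an initial interval. For (ii) and (iii),
split $\partial S$ into two sets of size at most $k$. For (i), take
$K=\partial S$ and $R=\emptyset$. This attack is nonzero, because
\eqref{eq:cut} forces $|K(t)|\ge\kappa\ge1$ a.e.\ on that interval.
\end{proof}

\subsection{Recovery in the presence of noise and sampling}
Limits of bounded attacks are in general only measurable. Since the cut
property covers such attacks, it implies a robust statement.

\begin{theorem}[Robust recovery]\label{thm:robust}
Suppose that the network has the cut property and no algebraic nodes. Fix
a compact interval $I$, a node $i$, vertex sets $K,R$ with
$|K|+|R|<\kappa_i$, and $U,\varepsilon>0$. There is $\eta>0$ with the
following property. Let $x$ and $\tilde x$ solve the state equations on
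$I$ with attacks supported in $K$ and $R$, and with additional
disturbances bounded by $\eta$. Let the states, velocities, and state
attacks be bounded by $U$. If the two readings of every sensor outside
$K\cup R$ are within $\eta$ on an $\eta$-dense set of times, then $x_i$
and $\tilde x_i$ are within $\varepsilon$ throughout $I$.
\end{theorem}

\begin{proof}
Otherwise take counterexamples with $\eta\to0$. The states are uniformly
Lipschitz, and so are the velocities of the nodes with $m_j>0$. Along a
subsequence these converge uniformly, and the state attacks converge
weak-$*$ in $L^\infty$, keeping their supports. Passing to the limit in
the integrated equations gives two solutions without disturbances, in
which the sensors outside $K\cup R$ agree. The discrepancy of any other
sensor can be assigned to an attack set that contains it. The limits are
therefore indistinguishable, and \eqref{eq:cut} gives $x_i=\tilde x_i$ on
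$I$. This contradicts uniform convergence.
\end{proof}

Thus, if $\kappa_i>2k$, every bounded explanation of the samples by $k$
fixed attackers and sufficiently small noise is an accurate estimate of
$x_i$. The disturbances may include small errors in $f$.

\section{Graph theoretic detectability conditions}\label{sec:graph}
We now prove the cut property, first for active and then for passive
monitors.

\subsection{Preliminary notions}
Fix two indistinguishable trajectories on an interval $I$. The sets
$S(t)$, $K(t)$, $R(t)$ take finitely many values. It therefore suffices
to prove \eqref{eq:cut} on each set $\Theta\subseteq I$ of positive
measure on which they are constant. We may replace $\Theta$ by a subset
of positive measure. Denote the constant values by $S,K,R$, and let
\begin{align*}
 J&=(\partial S\cap\mc X)\setminus(K\cup R),\\
 q&=|S\cap(K\cup R)|+|K\cap R\cap\mc X| .
\end{align*}
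Every sensor in $\partial S$ lies in $K\cup R$, because the outputs
agree. Hence $\partial S\setminus J\subseteq K\cup R$, and
\begin{equation}\label{eq:goal}
 |J|\le q
\end{equation}
implies $|\partial S|\le|K\cup R|+|K\cap R|=|K|+|R|$. Our goal is
\eqref{eq:goal}.

Two absolutely continuous functions that agree on a set have the same
derivative a.e.\ on that set. A node $j\in J$ has the same state in both
trajectories and is attacked in neither. After removing a null set from
$\Theta$, we thus have
\begin{equation}\label{eq:boundary}
 f_j(x)=f_j(\tilde x)\quad\text{on }\Theta,\qquad j\in J .
\end{equation}

We would like to differentiate the equations many times, but the attack
is only measurable. We pass instead to a field in which every element has
a derivative. (A similar purpose is served by the reduction to analytic
inputs in \cite{GK}; the field is an ultrafilter quotient of the model in
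\cite{Scott}.) By Zorn's lemma, $\Theta$ belongs to a maximal family
$\mc U$ of measurable subsets of $I$ whose finite intersections have
positive measure. This family is closed under finite intersections. It
contains all sets of full measure, and exactly one piece of every finite
measurable partition of $I$. Identify two real measurable functions on
$I$ if they agree on a member of $\mc U$. The resulting ring $F$ is a
field containing $\R$. We use the same symbol for a function and its
class. An equation, or a relation $v\neq w$, that holds a.e.\ on $\Theta$
holds in $F$.

\begin{lemma}[Differential field of signals]\label{lem:field}
Let $\kk$ be a subfield of $\R$.
\begin{enumerate}
\item There is a derivation $D:F\to F$ with $Dv=\dot v$ for every locally
  absolutely continuous $v$. In particular, $D$ vanishes on $\R$.
\item Let $\Gamma\subseteq\R^a\times\R^b$ be semialgebraic, defined with
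  coefficients in $\kk$, and have finite fibers over $\R^a$. If $v,w$ are
  measurable and $(v(t),w(t))\in\Gamma$ a.e.\ on $\Theta$, then the
  entries of $w$ are algebraic over $\kk(v)$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The classes of locally absolutely continuous functions form a subring
of $F$. The map $v\mapsto\dot v$ is well defined on it, by the fact
recalled above, and it is a derivation with values in $F$. It extends to
the fraction field, and then to $F$ because the characteristic is zero
\cite[Ch.~VIII, \S5]{Lang}.

(ii) By the Tarski--Seidenberg theorem we may project and assume $b=1$.
Write $\Gamma$ as a finite union of sets defined by equations $P_h=0$ and
strict inequalities, over $\kk$. The pair $(v,w)$ lies in one of these
sets on a member of $\mc U$. Suppose that every $P_h(v,\cdot)$ is the
zero polynomial over $F$. Then at some time $t$ in that member all
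$P_h(v(t),\cdot)$ vanish identically, and the fiber over $v(t)$ contains
a neighborhood of $w(t)$. This is excluded. So $w$ is a root of a nonzero
polynomial $P_h(v,\cdot)$.
\end{proof}

Statement (ii) applies to the graph of any semialgebraic function. It
also applies to sets described with quantifiers, again by the
Tarski--Seidenberg theorem. We write $\td(L/L')$ for the transcendence
degree of $L$ over $L'$.

\begin{lemma}[Counting]\label{lem:count}
Let $C\subseteq L$ be subfields of $F$.
\begin{enumerate}
\item If finitely many elements of $F$ are algebraically independent over
  $C$ and satisfy $M$ affine equations over $L$ with linearly independent
  left-hand sides, then $\td(L/C)\ge M$.
\item Suppose $DC=0$, and let $Z,W\subset F$ be finite. Let $L_r$ be the
  algebraic closure in $F$ of $C(Z,W,DW,\dots,D^rW)$. If
  $DZ\subseteq L_0$, then $DL_r\subseteq L_{r+1}$ and
  $\td(L_r/C)\le|Z|+(r+1)|W|$.
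\end{enumerate}
\end{lemma}

\begin{proof}
(i) If there are $N$ such elements, adjoining them to $L$ raises the
transcendence degree by at most $N-M$. Hence $N\le\td(L/C)+N-M$.

(ii) The derivation maps the generators of $L_r$, and thus the field they
generate, into $L_{r+1}$. For an element algebraic over that field,
differentiate its minimal polynomial. The bound counts the generators.
\end{proof}

\subsection{Network security with active monitors}
Consider a diffusive network
\begin{equation}\label{eq:diffusive}
 f_i(x)=g_i(x_i)+\sum\nolimits_{j\to i}a_{ij}\varphi(x_j-x_i),
\end{equation}
where $g_i$ and $\varphi$ are continuous and semialgebraic. The weights
are nonzero on edges and zero elsewhere, and they need not be symmetric.
We assume that
\begin{enumerate}
\item[(A4)] if $B,B'\subseteq\mc X$ are disjoint and there is a perfect
  matching of edges from $B$ to $B'$, then the matrix
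  $(a_{ji})_{j\in B',\,i\in B}$ is nonsingular.
\end{enumerate}
Since $B$ and $B'$ are disjoint, distinct edges give distinct parameters
in this matrix, even for symmetric weights. So (A4) holds for almost all
weights. It holds for \emph{all} positive weights if the underlying
undirected graph has no cycle of length divisible by four. Indeed, two
matchings then differ by permutation cycles of odd length, and all terms
of the determinant have the same sign.

Let $\kk\subset\R$ be a countable field containing all $m_i,d_i,a_{ij}$
and the coefficients that define $\varphi$ and the $g_i$.

\begin{definition}[Rich input]
The input $p$ is \emph{rich} if every nonzero polynomial over $\kk$ in
the signals $p_i^{(r)}$, with $i\in\mc X$ and $0\le r<4n$, vanishes only
on a null set of times.
\end{definition}

\begin{lemma}[Multisine probing]\label{lem:rich}
Let $p^0$ be any smooth nominal input, and let
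$\omega_1,\dots,\omega_{2n}$ be distinct positive frequencies. For almost
all amplitudes $(b_{ih},c_{ih})$, the input
\begin{equation*}
 p_i(t)=p_i^0(t)+\sum\nolimits_{h=1}^{2n}
 \big(b_{ih}\cos\omega_ht+c_{ih}\sin\omega_ht\big)
\end{equation*}
is rich. In particular, the amplitudes can be arbitrarily small.
\end{lemma}

\begin{proof}
The $4n$ sinusoids are a fundamental system of a linear differential
equation of order $4n$. So, for fixed $t$, the map from the amplitudes to
the values $p_i^{(r)}(t)$, $r<4n$, is an affine bijection. A given
nonzero polynomial therefore vanishes at time $t$ only for a null set of
amplitudes. Apply Fubini's theorem, and note that there are countably
many polynomials over $\kk$.
\end{proof}

\begin{theorem}[Active monitors attain the cut bound]\label{thm:active}
Consider the network \eqref{eq:model}, \eqref{eq:diffusive} under
(A1)--(A4). Suppose that one of the following holds:
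\begin{enumerate}
\item[(a)] no node is algebraic, and $\varphi$ is analytic, is not
  affine, and has no nonzero period in $\X$;
\item[(b)] no node is algebraic, $\X=\R$, and
  $\varphi(s)=\sgn(s)|s|^\alpha$ for a rational noninteger $\alpha>0$;
\item[(c)] $\X=\R$, $\varphi(s)=s$, and the map
  $s\mapsto g_i(s+z)-g_i(s)$ has finite fibers for every $i$ and every
  $z\ne0$.
\end{enumerate}
Then the network has the cut property for every rich input $p$.
\end{theorem}

We comment on the statement before proving it. First, case (a) contains
the power network \eqref{eq:power}, case (b) contains the transport
network \eqref{eq:water} with storage, and case (c) contains linearly
coupled nodes with polynomial $g_i$ of degree at least two. For the first
two, Theorem~\ref{thm:thresholds} therefore gives the exact limits under
arbitrarily small probing. Second, some condition on the weights is
needed. If two nonadjacent nodes have the same weights toward all other
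nodes, then two attackers placed on them can exchange their states
unnoticed, however large $\kappa$ is. Third, algebraic nodes cannot be
allowed in case (a). An algebraic leaf in \eqref{eq:power} has two angles
that carry the same flow, whatever the probing.

The mechanism is the following. At an unattacked boundary node $j$, the
discrepancies of the neighbors must cancel in \eqref{eq:boundary}. In a
linear network this cancellation does not involve $x_j$. In a nonlinear
network it either determines $x_j$ or imposes equally costly constraints
on the neighbors. In both cases one degree of freedom is lost. A rich
input needs all $n$ degrees of freedom, so the attackers must replace
each lost one. Two lemmas make this precise.

\begin{lemma}[Translates of the coupling]\label{lem:translates}
In cases (a) and (b) the following hold.
\begin{enumerate}
\item A finite linear combination of the functions
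  $\xi\mapsto\varphi(v-\xi)$, $v\in\X$, that has infinitely many zeros
  vanishes identically.
\item For $v\ne\tilde v$, the function
  $w(\xi)=\varphi(\tilde v-\xi)-\varphi(v-\xi)$ is not identically zero,
  and only finitely many pairs $(v,\tilde v)$ give the same function $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
A semialgebraic function of one variable with infinitely many zeros
vanishes on an interval.

In case (b), suppose that $\sum_hc_h\varphi(v_h-\xi)$ vanishes on an
interval, with distinct $v_h$. Take $\xi_0$ in its interior, different
from all $v_h$. Since $\alpha$ is not an integer, differentiating $r$
times gives
\begin{equation*}
 \sum\nolimits_hc_h\varphi(v_h-\xi_0)(v_h-\xi_0)^{-r}=0,\qquad r\ge0 .
\end{equation*}
This Vandermonde system forces all $c_h=0$. Both statements follow.

In case (a), statement (i) follows from analyticity. Since $\varphi$ has
no nonzero period, $w\not\equiv0$, and for given $w$ each $v$ has at most
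one partner $\tilde v=v+h(v)$. If there were infinitely many pairs, the
semialgebraic function $h$ would be defined, nonzero, and analytic on an
interval. Differentiating
$\varphi(v+h(v)-\xi)-\varphi(v-\xi)=w(\xi)$ in $v$ gives
\begin{equation}\label{eq:shift}
 (1+h'(v))\,\varphi'(s+h(v))=\varphi'(s)\quad\text{for all }s\in\X ,
\end{equation}
and $1+h'(v)\ne0$ because $\varphi'\not\equiv0$.

Suppose that $h$ is constant. Then $\varphi'$ has period $h$. On $\R$, a
periodic semialgebraic function is constant, so $\varphi$ is affine. On
$\T$, the function $\varphi(\cdot+h)-\varphi$ is constant with zero mean,
so $\varphi$ has period $h$. Both conclusions are excluded. Suppose
instead that $h'(v)\ne0$ for some $v$. Differentiating \eqref{eq:shift}
in $v$ gives $\varphi''=\lambda\varphi'$ for a real constant $\lambda$. A
nonzero multiple of $e^{\lambda s}$ is semialgebraic or periodic only if
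$\lambda=0$. So $\varphi$ is affine, which is again excluded.
\end{proof}

\begin{lemma}[Cancellation implies full rank]\label{lem:hall}
Assume (A4), and let $J_0\subseteq\partial S\cap\mc X$. Let $w_i$,
$i\in S$, be nonzero vectors in a real vector space, with
$\sum_{i\in S}a_{ji}w_i=0$ for all $j\in J_0$. Then there is
$B\subseteq S$ with $|B|=|J_0|$ such that $(a_{ji})_{j\in J_0,\,i\in B}$
is nonsingular.
\end{lemma}

\begin{proof}
For $J'\subseteq J_0$, let $N(J')$ be the set of its in-neighbors in $S$.
By (A4) and Hall's theorem, it suffices to show $|N(J')|\ge|J'|$ for all
$J'$. Let $J'$ be a minimal violating set. Then $N(J')$ is nonempty,
because $J'\subseteq\partial S$. Remove one element from $J'$ to obtain
$J''$. By minimality and Hall's theorem, $J''$ can be matched into
$N(J')$. Since $|N(J')|\le|J''|$, this matching is perfect. By (A4), the
equations indexed by $J''$ force $w_i=0$ on $N(J')$, a contradiction.
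\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:active}]
Let $z_i=\tilde x_i-x_i$, and let $n'=n-|K\cap R\cap\mc X|$ be the number
of nodes that are unattacked in at least one trajectory. We will apply
Lemma~\ref{lem:count}(ii), with $C=\kk$, to a set $W$ of size at most
\begin{equation}\label{eq:W}
 b=n-|J|+|S\cap(K\cup R)| .
\end{equation}
Inequality \eqref{eq:goal} is equivalent to $b\ge n'$. For
$i\in S\setminus(K\cup R)$, subtracting the two state equations gives
\begin{equation}\label{eq:z}
 m_i\ddot z_i+d_i\dot z_i=f_i(\tilde x)-f_i(x)\quad\text{a.e. on }\Theta.
\end{equation}
When $\X=\T$, an angle $v$ is listed as a generator through $\cos v$,
over which $\sin v$ is algebraic. In $F$ we have
$\dot v=\cos v\,D\sin v-\sin v\,D\cos v$ and $D\cos v=-\dot v\sin v$. So
an angle is counted exactly like a real variable.

\emph{Step 1: constraints at the boundary, cases (a) and (b).}
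For $i\in S$ and $j\in J$, define the time-dependent functions
\begin{equation*}
 w_i(\xi)=\varphi(\tilde x_i-\xi)-\varphi(x_i-\xi),\qquad
 \Psi_j=\sum\nolimits_{i\in S}a_{ji}w_i .
\end{equation*}
Equation \eqref{eq:boundary} says that $\Psi_j(x_j)=0$ on $\Theta$.
Shrink $\Theta$ so that the set $J_0=\{j\in J:\Psi_j\equiv0\}$ is
constant on it, and construct $F$ for this $\Theta$.

Let $j\in J\setminus J_0$. By Lemma~\ref{lem:translates}(i), $\Psi_j$ has
finitely many zeros. Lemma~\ref{lem:field}(ii) then shows that
\begin{equation}\label{eq:dep1}
 x_j\text{ is algebraic over }\kk(x_i,\tilde x_i : i\in S).
\end{equation}
The functions $w_i$ are nonzero by Lemma~\ref{lem:translates}(ii). Apply
Lemma~\ref{lem:hall} to $J_0$, at any one time in $\Theta$, to obtain
$B\subseteq S$. The equations $\Psi_j\equiv0$, $j\in J_0$, determine the
$w_i$ with $i\in B$ from those with $i\in S\setminus B$. Each $w_i$
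leaves finitely many choices for $(x_i,\tilde x_i)$. So
Lemma~\ref{lem:field}(ii) shows that, for $i\in B$,
\begin{equation}\label{eq:dep2}
 x_i,\tilde x_i\text{ are algebraic over }
 \kk(x_h,\tilde x_h : h\in S\setminus B).
\end{equation}

\emph{Step 2: generators, cases (a) and (b).}
Let $W$ consist of the $z_i$ with $i\in S\cap(K\cup R)$, and of the $x_j$
with $j\notin B\cup(J\setminus J_0)$. Since $|B|=|J_0|$, we have
$|W|\le b$. Let $Z$ consist of the $z_i$ with $i\in S\setminus(K\cup R)$,
together with $\dot z_i$ for those with $m_i>0$. Then $|Z|\le2n$.

The field $L_0$ contains $z_i$ for all $i\in S$, and hence $x_i$ and
$\tilde x_i$ for $i\in S\setminus B$. By \eqref{eq:dep2} it contains them
for $i\in B$, and by \eqref{eq:dep1} it contains $x_j$ for
$j\in J\setminus J_0$. Thus it contains all entries of $x$ and
$\tilde x$, and therefore those of $f(x)$ and $f(\tilde x)$. No node is
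algebraic, so \eqref{eq:z} gives $DZ\subseteq L_0$, and
Lemma~\ref{lem:count}(ii) applies.

\emph{Step 3: counting, cases (a) and (b).}
If $i\notin K\cap R$, one of the two trajectories satisfies the $i$-th
state equation without attack. This gives $p_i\in L_2$, and so
$p_i^{(r)}\in L_{4n+1}$ for $r<4n$. Members of $\mc U$ have positive
measure and $p$ is rich. Hence these $4nn'$ elements of $F$ are
algebraically independent over $\kk$, and
\begin{equation*}
 4nn'\le2n+(4n+2)\,b .
\end{equation*}
If $b\le n'-1$, this yields $4n\le2n+2(n'-1)<4n$. So $b\ge n'$.

\emph{Step 4: case (c).}
Now \eqref{eq:boundary} reads $\sum_{i\in S}a_{ji}z_i=0$ for $j\in J$.
Lemma~\ref{lem:hall} gives $B\subseteq S$ with $|B|=|J|$ such that the
$z_i$, $i\in B$, are linear combinations over $\kk$ of the others. Let
$Z=\emptyset$. Let $W$ consist of the $z_i$ with $i\in S\setminus B$, and
of the $x_i$ with $i\notin S\setminus(K\cup R)$. Then $|W|\le b$, and all
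$z_i$ lie in $L_0$.

For $i\in S\setminus(K\cup R)$, equation \eqref{eq:z} gives
$g_i(x_i+z_i)-g_i(x_i)\in L_2$. Since $z_i\ne0$ on $\Theta$,
Lemma~\ref{lem:field}(ii) gives $x_i\in L_2$. Thus all entries of $x$ and
$\tilde x$ lie in $L_2$, and $p_i\in L_4$ for $i\notin K\cap R$. As in
Step~3, we obtain $4nn'\le(4n+4)b$. If $b\le n'-1$, this yields
$4n\le4(n'-1)<4n$. So $b\ge n'$ in this case too.
\end{proof}

\subsection{Network security with passive monitors}
A generic nonlinearity at each node can play the role of the probing
signal. Let $\X=\R$, let $p$ be constant, and consider
\begin{equation}\label{eq:structured}
 f_i(x)=f_i^0(x)+\sum\nolimits_{j\to i}a_{ij}\varphi_{ij}(x_i,x_j)
 +g_i(x_i).
\end{equation}
The functions $f_i^0$ and $\varphi_{ij}$ are fixed, continuous, and
semialgebraic. We assume that $f^0$ respects the digraph and that each
$\varphi_{ij}(s,\cdot)$ is injective. Each $g_i$ is a polynomial of
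degree at most $8n+1$. The parameters are the vector $\gamma$ of all
coefficients of the $g_i$, and the vector $a$ of weights. Opposite edges
may share one weight.

\begin{theorem}[Passive monitors attain the cut bound generically]
\label{thm:passive}
For almost all $(a,\gamma)$, the network \eqref{eq:model},
\eqref{eq:structured} has the cut property. Algebraic nodes are allowed,
and no assumption on the index is needed.
\end{theorem}

This is a nonlinear and global counterpart of the structural analysis in
\cite{PDB1}. It covers \eqref{eq:water} with ideal junctions and
different laws on different pipes, after an arbitrarily small
perturbation of the weights and of the coefficients of the demand curves.
Taking $\varphi_{ij}(x_i,x_j)=x_j$ shows that every semialgebraic network
on $\R^n$ acquires the cut property after a polynomial perturbation that
has arbitrarily small coefficients and respects its digraph.

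\begin{proof}
Let $\kk$ be a countable field containing $p_i,m_i,d_i$ and the
coefficients that define $f^0$ and the $\varphi_{ij}$. Outside a
countable union of hypersurfaces, the entries of $(a,\gamma)$ are
algebraically independent over $\kk$. Fix such parameters.

Consider in $F$ the $N=n+|S|$ variables $x_i$, $i\in\mc X$, and
$\tilde x_i$, $i\in S$. Let $E$ be the algebraic closure in $F$ of the
field that they generate over $\kk(a)$, and let $\tau=\td(E/\kk(a))$.

\emph{Step 1: the boundary lowers $\tau$.}
The term $g_j(x_j)$ cancels in \eqref{eq:boundary}. So, for $j\in J$,
\begin{equation*}
 \sum_{i\in S,\ i\to j}a_{ji}
 \big[\varphi_{ji}(x_j,\tilde x_i)-\varphi_{ji}(x_j,x_i)\big]
 =f_j^0(x)-f_j^0(\tilde x).
\end{equation*}
The brackets are nonzero by injectivity. These equations involve disjoint
nonempty sets of weights, because $S\cap J=\emptyset$. They are thus
$|J|$ independent affine equations for $a$, with coefficients algebraic
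over $\kk(x,\tilde x)$. If $a$ has $e$ entries, it follows that
$e+\tau=\td(E/\kk)\le N+e-|J|$. Hence
\begin{equation}\label{eq:upper}
 \tau\le N-|J| .
\end{equation}

\emph{Step 2: the unattacked equations.}
Call $x_i$ \emph{bound} if $i\in S\setminus K$, or if $i\notin S$ and
$i\notin K\cap R$. Call $\tilde x_i$ \emph{bound} if $i\in S\setminus R$.
Exactly $N-q$ of the variables are bound. A bound variable $\xi$ at node
$i$ satisfies a state equation without attack, so that
\begin{equation}\label{eq:bound}
 g_i(\xi)=m_iD^2\xi+d_iD\xi-h\quad\text{for some }h\in E .
\end{equation}
Each node has at most two bound variables, and if it has two, they are
distinct in $F$. By Hermite interpolation, the derivatives of orders
$0,\dots,4n$ of $g_i$ at these points are linearly independent linear
forms in the coefficients of $g_i$.

Let $C=\{v\in E:Dv=0\}$, a field containing $\kk(a)$. Put
$\tau_0=\td(C/\kk(a))$ and $\tau_1=\td(E/C)$, so that
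$\tau=\tau_0+\tau_1$. Let $M_0$ bound variables have $D\xi=0$, and let
$M_1$ have $D\xi\ne0$.

\emph{Step 3: $M_0\le\tau_0$.}
If $D\xi=0$, then $\xi\in C$. Moreover, $g_i(\xi)\in E$ by
\eqref{eq:bound}, and $D(g_i(\xi))=g_i'(\xi)D\xi=0$. So $g_i(\xi)\in C$.
This gives $M_0$ independent affine equations for $\gamma$ over $C$, and
Lemma~\ref{lem:count}(i) yields $M_0\le\tau_0$.

\emph{Step 4: $M_1\le\tau_1$.}
Apply Lemma~\ref{lem:count}(ii) with $Z=\emptyset$ and $W$ a
transcendence basis of $E$ over $C$. If $\xi$ is bound and $D\xi\ne0$,
then $g_i(\xi)\in L_2$ by \eqref{eq:bound}. Since
\begin{equation*}
 g_i^{(r+1)}(\xi)=D\big(g_i^{(r)}(\xi)\big)/D\xi ,
\end{equation*}
induction gives $g_i^{(r)}(\xi)\in L_{r+2}$. Taking $r=0,\dots,4n$, we
obtain $(4n+1)M_1$ independent affine equations for $\gamma$ over
$L_{4n+2}$. Lemma~\ref{lem:count} gives
\begin{equation*}
 (4n+1)M_1\le\tau_0+(4n+3)\tau_1 .
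\end{equation*}
If $M_1\ge\tau_1+1$, then $4n+1\le\tau_0+2\tau_1\le2N\le4n$. So
$M_1\le\tau_1$.

Combining these bounds with \eqref{eq:upper}, we get
$N-q=M_0+M_1\le\tau\le N-|J|$, which is \eqref{eq:goal}.
\end{proof}

\begin{remark}[A given attack set]
Both proofs establish \eqref{eq:goal}, which is finer than
\eqref{eq:cut}. For $R=\emptyset$ it gives
$|\partial S|\le|K\cap(S\cup\partial S)|$. So, under either theorem,
every nonzero attack supported in a set $K$ is detected, even if
$|K|\ge\kappa$, provided that $|\partial S|>|K\cap(S\cup\partial S)|$ for
all nonempty $S$.
\end{remark}

\section{Illustrative examples}\label{sec:illustrations}

\subsection{An output attack that only an active monitor detects}
\label{sec:ring}
Consider \eqref{eq:power} on a ring of five nodes, with angle sensors at
nodes $1$ and $3$. Every node has two disjoint paths to the sensors, so
$\kappa=2$. For unit weights and $p=0$ there are two equilibria,
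\begin{equation*}
 \tilde x_i=0\qquad\text{and}\qquad x_i=2\pi(i-1)/5 .
\end{equation*}
The second carries a loop flow; see \cite{JHSB} for such states. In both,
the angle across every line is less than $\pi/2$. The Jacobian is
therefore minus a connected Laplacian with positive weights, and both
states are stable. By the implicit function theorem they persist, for all
nearby weights and constant injections, as phase-locked solutions with
the same frequency $\sum_ip_i/\sum_id_i$. Rotate one of them so that the
two agree at node $1$. A constant bias on the sensor at node $3$ then
makes the loop flow look exactly like normal operation. Thus, on an open
set of parameters, a single attacker evades every passive monitor.

The small-signal model misses this attack. There, an undetected constant
bias would require a homogeneous solution with $z_1\equiv0$ and
$z_3\equiv c\ne0$. This is impossible, since all homogeneous solutions
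converge to consensus.

The only cycle has length five, so (A4) holds. By
Theorems~\ref{thm:thresholds} and~\ref{thm:active}, almost every
multisine as in Lemma~\ref{lem:rich} makes \emph{every} attack of size
one detectable. Active monitors are therefore strictly stronger than
passive ones in nonlinear networks, even when their signal is public.

\subsection{Sensor placement in a three-machine power network}
Consider the graph of the three-machine, six-bus example in \cite{PDB1},
with the nonlinear dynamics \eqref{eq:power} and a rich input. The buses
form the cycle $b_1b_4b_2b_6b_3b_5$, and generator $i$ is attached to
$b_i$ for $i=1,2,3$. The only cycle has length six, so (A4) holds for all
positive susceptances.

With one angle sensor at each generator, $\kappa_i=3$ at $b_1,b_2,b_3$,
and $\kappa_i=2$ at the other six nodes. Every attack of size one is
detectable. Under such an attack, the recoverable angles are exactly
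those of $b_1,b_2,b_3$.

Identifying every attack of size one requires $\kappa\ge3$. Taking $S$ to
be a single node shows that this needs two sensors at each generator and
one at each of $b_4,b_5,b_6$. These nine sensors do give $\kappa=3$. So
nine is the exact minimum, for all inertias, dampings, and susceptances,
and for attacks of any amplitude.

\section{Conclusion}\label{sec:conclusion}
We have determined the limits of attack detection, attack identification,
and state recovery in nonlinear networks. They are set by the vertex cuts
between the nodes and the sensors. Small public probing attains them for
the swing equations and for transport networks with storage, and generic
local nonlinearities give the same guarantees without probing.

Three questions remain open. Our active monitor needs a rich known input
at every node, and we do not know how few probed nodes suffice. The noise
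margin in Theorem~\ref{thm:robust} is obtained by compactness and is not
explicit. Finally, although the thresholds are computed in polynomial
time, our results concern what the measurements determine, and they do
not provide an efficient identification algorithm. That problem is
already hard for general linear systems \cite{PDB2,MMST}.

\end{document}
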